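\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}

\title{Fibered predecessors and degree growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baldwin and Sivek used knot Floer homology to show that a knot in $S^3$ has finitely many hyperbolic fibered predecessors under ribbon concordance. We give a short proof which needs no Floer homology. We extend a matrix representation of the fiber group of a predecessor across the concordance, and then count polynomials modulo the Wirtinger relations of the given knot. This bounds the dilatation of the predecessor by an exponential function of the crossing number.
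\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For knots $J,K\subset S^3$, write $J\leq K$ if $J\times\{0\}$ and $K\times\{1\}$ cobound a smooth annulus in $S^3\times I$ whose height function is Morse and has only minima and saddles as critical points. The annulus is called a \emph{ribbon concordance}, and $J$ is called a \emph{predecessor} of $K$. The notion is due to Gordon \cite{gordon}, and Agol showed that $\leq$ is a partial order \cite{agol}.

Gordon asked whether this order has any infinite strictly descending chains. Baldwin and Sivek asked whether, in fact, every knot has a finite set of predecessors, and they established the following case.

\begin{theorem}[{\cite[Theorem 1.2]{bs}}]\label{thm:main}
Every knot $K\subset S^3$ has only finitely many predecessors which are hyperbolic and fibered.
\end{theorem}

The difficult part is to bound the dilatation $\lambda(J)$ of the monodromy of a predecessor $J$ in terms of $K$ alone. Baldwin and Sivek do this in a tower of cyclic branched covers. They combine a count of generators in lifted grid diagrams, the injectivity of knot Floer homology under ribbon homology cobordisms \cite{dlvw}, and the theorem of Ni \cite{ni} and Ghiggini--Spano \cite{gs} relating knot Floer homology to fixed points. Baldwin, Hanselman, and Sivek \cite{bhs} later dispensed with hyperbolicity, using bordered Floer homology as well. Agol and Ren \cite{ar} found a topological argument, based on compressing the monodromy of $K$, which applies when $K$ is itself fibered. To our knowledge, all earlier proofs for arbitrary $K$ go through Floer theory.

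In this note we prove Theorem \ref{thm:main} by way of the following estimate, whose proof uses group presentations, $2\times2$ matrices, and linear algebra.

\begin{theorem}\label{thm:bound}
Suppose that $K\subset S^3$ has a diagram with $c\geq1$ crossings. Then every hyperbolic fibered $J\leq K$ satisfies
\[ 2g(J)\leq c-1 \quad\textrm{and}\quad \lambda(J)\leq 81^{c-1}. \]
\end{theorem}

The genus bound already follows from work of Gilmer \cite{gilmer}. For the dilatation bound, we represent the free fiber group of $J$ by matrices of Laurent polynomials, in such a way that the degree of the trace equals the cyclically reduced word length. The traces along $n$ steps of an orbit of the monodromy then have on the order of $\lambda(J)^n$ linearly independent products, each with $O(n)$ factors. On the other hand, our representation extends to the infinite cyclic cover of the concordance exterior. These products therefore become polynomials of degree $O(n)$ in matrices which satisfy the lifted Wirtinger relations of $K$. The relations are quadratic, and a dimension count shows that they leave room for at most $81^{(c-1)n}$ independent polynomials of this kind, up to a factor polynomial in $n$. The concordance affects only that factor, which disappears when we take $n$th roots.

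\begin{remark}
Several ideas here come from earlier work. The passage from Theorem \ref{thm:bound} to Theorem \ref{thm:main} is that of \cite{bs}. Extending representations across a ribbon concordance goes back to Gordon \cite{gordon}, who used a theorem of Gerstenhaber--Rothaus \cite{gr}, and it is central to \cite{agol}. Our Lemma \ref{lem:extend} is a version of Shmel'kin's theorem on equations over nilpotent groups \cite{shmelkin}. Agol and Ren \cite{ar} compare dilatations through the growth of words, and Hadari \cite{hadari} showed that dilatation can be read from the growth of degrees on character varieties. Silver and Williams \cite{sw} studied representations of the commutator subgroup of a knot group as bi-infinite sequences. Finally, Lemma \ref{lem:count} is an elementary relative of standard bounds on Hilbert functions, such as Chardin's \cite{chardin}. All of the lemmas are proved below.
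\end{remark}

\begin{remark}
We use the ribbon hypothesis only to build the concordance exterior from the exterior of $J$ with $1$- and $2$-handles. So, like the proof in \cite{bs}, ours applies equally to handle-ribbon concordances.
\end{remark}

\subsection{Organization}
Both theorems are proved in \S\ref{sec:proofs}. Some comments on the reach of the method appear in \S\ref{sec:discussion}.

\section{Proofs}\label{sec:proofs}

We use the following notation throughout:
\begin{itemize}
\item vector spaces, dimensions, and linear independence are over $\Q$;
\item $G'$ is the commutator subgroup of a group $G$;
\item $\langle H,b_1,b_2,\ldots\mid r_1,r_2,\ldots\rangle$ is the group obtained from a group $H$ by adjoining generators $b_j$ and imposing relators $r_j$, and the \emph{exponent vector} of a relator lists the exponent sums of the adjoined generators in it;
\item given a free group with a chosen basis, $\|u\|$ is the cyclically reduced length of an element $u$;
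\item $\Gamma$ is the group of matrices in $SL_2(\Q[[s]])$ congruent to the identity modulo $s$.
\end{itemize}
Our first lemma describes commutator subgroups. We will apply it both to the concordance exterior and to $K$.

\begin{lemma}\label{lem:commutator}
Let $H$ be a knot group with meridian $t$, and let $G=\langle H,b_1,\dots,b_m\mid r_1,\dots,r_m\rangle$. Suppose that $H\to G$ induces an isomorphism on abelianizations, and that each $b_j$ lies in $G'$. Then
\[ G'=\langle H',\, b_{j,i}\mid r_{j,i}\rangle \qquad (1\leq j\leq m,\ i\in\Z), \]
where $b_{j,i}=t^ib_jt^{-i}$ and $r_{j,i}=t^ir_jt^{-i}$. Moreover, the exponent vectors of the $r_{j,i}$ in this presentation are linearly independent.
\end{lemma}

\begin{proof}
The kernel of the map $H*\langle b_1,\dots,b_m\rangle\to G/G'\cong\Z$ is the free product of $H'$ with the free group on the $b_{j,i}$. It contains each $r_j$, and together with $t$ it generates the whole group. The normal closure of the $r_j$ in the whole group is thus the normal closure of the $r_{j,i}$ in the kernel. This gives the presentation.

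View exponent vectors as elements of $\Q[t^{\pm1}]^m$, with $b_{j,i}$ corresponding to $t^i$ times the $j$th basis vector. Then the exponent vector of $r_{j,i}$ is $t^i$ times the $j$th row of a square matrix $A(t)$. The integer matrix $A(1)$ presents the cokernel of $H/H'\to G/G'$, which is zero. Hence $\det A(t)\neq0$, so the rows of $A(t)$ are independent over $\Q[t^{\pm1}]$, as required.
\end{proof}

Now fix a ribbon concordance from a fibered knot $J$ to a knot $K$, and let $W$ be its exterior. Write $G_J$, $G_K$, and $G_W$ for the fundamental groups of the three exteriors. We join the basepoints by an arc running alongside the concordance, so that a meridian of $J$ and a meridian of $K$ have the same image in $G_W$. We call all three of these elements $t$. The group $F=G_J'$ is the fundamental group of the fiber. It is free of rank $2g(J)$, and we fix a basis for it.

The manifold $W$ is built from the thickened exterior of $J$ by adding $1$- and $2$-handles, or dually from that of $K$ by adding $2$- and $3$-handles \cite[\S3]{gordon}. The second description shows that $G_K\to G_W$ is onto, and hence so is $G_K'\to G_W'$. By Alexander duality, the exterior of $J$ includes into $W$ as a homology equivalence, so the first description has equally many $1$- and $2$-handles. After multiplying the generators given by the $1$-handles by suitable powers of $t$, we may apply Lemma \ref{lem:commutator} to obtain
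\begin{equation}\label{eq:W}
G_W'=\langle F,\,b_{j,i}\mid r_{j,i}\rangle,
\end{equation}
where the relators have independent exponent vectors.

Next, a diagram of $K$ with $c\geq1$ crossings gives a Wirtinger presentation of $G_K$. It has generators $x_1,\dots,x_c$ and $m=c-1$ relations of the form $x_\alpha x_\beta=x_\gamma x_\alpha$. After conjugating, we may assume that $x_c=t$. Substitute $x_j=a_jt$, so that $a_c=1$, and apply Lemma \ref{lem:commutator} with $H=\langle t\rangle$. We find that $G_K'$ is generated by the elements $a_{j,i}=t^ia_jt^{-i}$, for $1\leq j\leq m$ and $i\in\Z$. For each $i\in\Z$ there are $m$ relations
\begin{equation}\label{eq:K}
a_{\alpha,i}\,a_{\beta,i+1}=a_{\gamma,i}\,a_{\alpha,i+1},
\end{equation}
in which $a_{c,i}$ is read as $1$. These relations also have independent exponent vectors.

The presentation \eqref{eq:W} lets us extend representations.

\begin{lemma}\label{lem:extend}
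Every homomorphism $\rho:F\to\Gamma$ factors through the map $F\to G_W'$.
\end{lemma}

\begin{proof}
Let $\Gamma_k\subset\Gamma$ consist of the matrices congruent to $I$ modulo $s^k$. The quotient $\Gamma_k/\Gamma_{k+1}$ is central in $\Gamma/\Gamma_{k+1}$, and the coefficient of $s^k$ identifies it with the vector space $\mathfrak{sl}_2(\Q)$.

We must assign matrices $B_{j,i}\in\Gamma$ to the generators $b_{j,i}$ so that, with $\rho$ applied to the letters from $F$, every relator in \eqref{eq:W} evaluates to $I$. Begin with $B_{j,i}=I$, so that all relators take values in $\Gamma_1=\Gamma$. Suppose inductively that they all take values in $\Gamma_k$. Multiply each $B_{j,i}$ by $\exp(s^kX_{j,i})$, where $X_{j,i}\in\mathfrak{sl}_2(\Q)$. By centrality, the class in $\Gamma_k/\Gamma_{k+1}$ of a relator with exponent vector $(e_{j,i})$ changes by the finite sum $\sum e_{j,i}X_{j,i}$. A linear map can be prescribed arbitrarily on linearly independent vectors, so we can choose the $X_{j,i}$ to make all of these classes zero. The relators then take values in $\Gamma_{k+1}$. As $k\to\infty$, each $B_{j,i}$ converges $s$-adically, and the limits have the desired property.
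\end{proof}

We will apply this to a representation whose traces record word length. Setting $z=1+s$, we regard $\Q[z^{\pm1}]$ as a subring of $\Q[[s]]$. The \emph{$z$-degree} of a nonzero Laurent polynomial is the largest exponent of $z$ appearing in it.

\begin{lemma}\label{lem:trace}
There is a homomorphism $\rho:F\to\Gamma$ such that $\tr\rho(u)$ is a Laurent polynomial of $z$-degree $\|u\|$ for every nontrivial $u\in F$.
\end{lemma}

\begin{proof}
Choose pairwise non-parallel vectors $v_x\in\Q^2$, where $x$ runs over the basis elements of $F$ and their inverses. Let $E_x$ be the projection onto $\Q v_x$ with kernel $\Q v_{x^{-1}}$, and set
\[ \rho(x)=zE_x+z^{-1}E_{x^{-1}}. \]
This matrix has determinant $1$, has inverse $\rho(x^{-1})$, and reduces to $I$ at $z=1$. We thus get a homomorphism to $\Gamma$.

If $y_1\cdots y_\ell$ is a cyclically reduced word conjugate to $u$, then
\[ \tr\rho(u)=\tr(E_{y_1}\cdots E_{y_\ell})\,z^\ell+\textrm{lower powers of }z. \]
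Note that $E_xv_y$ is a nonzero multiple of $v_x$ unless $y=x^{-1}$. The matrix $E_{y_1}\cdots E_{y_\ell}$ therefore sends $v_{y_1}$ to a nonzero multiple of itself. Since it has rank one, its trace is nonzero.
\end{proof}

The last ingredient is a count of polynomials modulo quadratic equations.

\begin{lemma}\label{lem:count}
Let $f_1,\dots,f_q\in\Q[y_1,\dots,y_{q+d}]$ have degree at most $2$, zero constant terms, and linearly independent linear parts. Let $\eta\in(s\Q[[s]])^{q+d}$ be a common zero of the $f_i$. Then for each integer $D\geq0$, the subspace
\[ \{P(\eta)\mid P\in\Q[y_1,\dots,y_{q+d}],\ \deg P\leq D\}\subset\Q[[s]] \]
has dimension at most $3^q(3D+1)^d$.
\end{lemma}

\begin{proof}
Choose linear forms $\xi_1,\dots,\xi_d$ which complete the linear parts of the $f_i$ to a basis. By the formal inverse function theorem, each element of $\Q[[y]]$ is uniquely a power series in $f_1,\dots,f_q$ with coefficients in $\Q[[\xi]]$. Let $\bar P\in\Q[[\xi]]$ denote the constant term of this series for $P$, and note that $P(\eta)=\bar P(\eta)$.

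Suppose that $P_1,\dots,P_M$ have degree at most $D$ and independent values at $\eta$. Then $\bar P_1,\dots,\bar P_M$ are independent. It follows that the polynomials
\[ P_j\,f^\nu=P_j\,f_1^{\nu_1}\cdots f_q^{\nu_q} \qquad (1\leq j\leq M,\ \nu_1+\dots+\nu_q\leq D) \]
are independent. Indeed, in a nontrivial linear combination of them, pick a multi-index $\nu$ of least total degree among those which occur. The coefficient of $f^\nu$ in the resulting series is a nontrivial combination of the $\bar P_j$, and so is nonzero.

There are $M\binom{D+q}{q}$ of these polynomials, and all have degree at most $3D$ in $q+d$ variables. Therefore
\[ M\leq\frac{\binom{3D+q+d}{q+d}}{\binom{D+q}{q}}=\prod_{i=1}^q\frac{3D+i}{D+i}\prod_{i=q+1}^{q+d}\frac{3D+i}{i}\leq3^q(3D+1)^d. \qedhere \]
\end{proof}

Together, these lemmas limit how quickly the monodromy of $J$ can stretch a loop.

\begin{proposition}\label{prop:growth}
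For every nontrivial $u\in F$, we have
\[ \limsup_{n\to\infty}\|t^nut^{-n}\|^{1/n}\leq81^{c-1}. \]
\end{proposition}

\begin{proof}
Take $\rho$ as in Lemma \ref{lem:trace}, and let
\[ \ell_i=\|t^iut^{-i}\| \quad\textrm{and}\quad T_i=\tr\rho(t^iut^{-i}), \]
so that $T_i$ has $z$-degree $\ell_i\geq1$. Let $L$ be the greatest length of $txt^{-1}$ for $x$ in the basis of $F$. Then $\ell_{i+1}\leq L\ell_i$ for all $i$. We will estimate, from both sides, the dimension of
\[ V_n=\operatorname{span}\{T_0^{e_0}T_1^{e_1}\cdots T_{n-1}^{e_{n-1}}\mid 0\leq e_i<L\}\subset\Q[[s]]. \]

For the lower bound, take any integer $N$ with $0\leq N<\ell_n$. Divide it by $\ell_{n-1}$, divide the remainder by $\ell_{n-2}$, and so on. Since $\ell_{i+1}\leq L\ell_i$, each quotient is less than $L$, and we obtain
\[ N=e_{n-1}\ell_{n-1}+\dots+e_0\ell_0+N_0, \qquad 0\leq e_i<L,\quad 0\leq N_0<\ell_0. \]
The sums $\sum e_i\ell_i$ thus take at least $\ell_n/\ell_0$ different values. These sums are the $z$-degrees of the products spanning $V_n$, and Laurent polynomials of different $z$-degrees are independent. Hence
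\begin{equation}\label{eq:lower}
\dim V_n\geq\ell_n/\ell_0.
\end{equation}

For the upper bound, extend $\rho$ to $G_W'$ by Lemma \ref{lem:extend}, and pull the extension back to a homomorphism $\sigma:G_K'\to\Gamma$. Since $G_K'\to G_W'$ is onto, some $w\in G_K'$ has the same image in $G_W'$ as $u$. The elements $t^iwt^{-i}$ and $t^iut^{-i}$ then also have the same image, so
\[ T_i=\tr\sigma(t^iwt^{-i}). \]
Write $w$ as a word of length $p$ in the generators $a_{j,k}$ with $|k|\leq h$. The numbers $p$ and $h$ do not depend on $n$.

Introduce a $2\times2$ matrix of variables $Y_{j,k}$ for each $1\leq j\leq m$ and $-h\leq k\leq n+h$. This gives $4m(n+2h+1)$ variables in all. Let $\eta$ be the point given by $Y_{j,k}=\sigma(a_{j,k})-I$, whose coordinates lie in $s\Q[[s]]$. The inverse of a matrix in $SL_2$ is linear in its entries, so each of $T_0,\dots,T_{n-1}$ is the value at $\eta$ of a polynomial of degree at most $p$. Every element of $V_n$ is therefore the value at $\eta$ of a polynomial of degree at most $D=pLn$.

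By \eqref{eq:K}, the point $\eta$ is a zero of all entries of the matrices
\[ (I+Y_{\alpha,k})(I+Y_{\beta,k+1})-(I+Y_{\gamma,k})(I+Y_{\alpha,k+1}) \qquad(-h\leq k<n+h), \]
where $Y_{c,k}$ is read as $0$. These entries are $q=4m(n+2h)$ polynomials of degree at most $2$ with zero constant terms. Their linear parts are the entries of
\[ Y_{\alpha,k}+Y_{\beta,k+1}-Y_{\gamma,k}-Y_{\alpha,k+1}. \]
In each of the four matrix positions, these linear forms are given by the exponent vectors of the relations \eqref{eq:K}, and different positions involve disjoint sets of variables. So the linear parts are independent. Lemma \ref{lem:count}, with $d=4m$, now combines with \eqref{eq:lower} to give
\[ \ell_n/\ell_0\leq\dim V_n\leq81^{m(n+2h)}(3pLn+1)^{4m}. \]
Taking $n$th roots and recalling that $m=c-1$ completes the proof.
\end{proof}

The two theorems from \S\ref{sec:intro} now follow quickly.

\begin{proof}[Proof of Theorem \ref{thm:bound}]
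The relators in \eqref{eq:W} have independent exponent vectors, so no nontrivial linear combination of their abelianizations lies in $H_1(F;\Q)$. This means that $H_1(F;\Q)$ injects into $H_1(G_W';\Q)$, which is a quotient of $H_1(G_K';\Q)$. By \eqref{eq:K}, the last of these is presented over $\Q[t^{\pm1}]$ by a nonsingular $m\times m$ matrix whose entries are polynomials of degree at most one. It thus has dimension at most $m$, and $2g(J)\leq m=c-1$.

Since $J$ is hyperbolic, its monodromy is freely isotopic to a pseudo-Anosov homeomorphism \cite{thurston}. Conjugation by $t$ acts on free homotopy classes of loops in the fiber by this map or its inverse; call whichever it is $\varphi$. For a measured foliation $\cF$, let $i(\gamma,\cF)$ be the infimum of the transverse measures of loops freely homotopic to $\gamma$. One of the two invariant foliations $\cF$ of $\varphi$ satisfies
\[ i(\varphi(\gamma),\cF)=\lambda(J)\,i(\gamma,\cF) \]
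for every loop $\gamma$, and $i(\gamma,\cF)>0$ whenever $\gamma$ is an essential, non-peripheral simple closed curve \cite{flp}. Let $u\in F$ represent a nonseparating simple closed curve. Represent the basis of $F$ by based loops of transverse measure at most some constant $B$. Then
\[ 0<\lambda(J)^n\,i(u,\cF)=i(t^nut^{-n},\cF)\leq B\,\|t^nut^{-n}\| \]
for all $n\geq0$, and Proposition \ref{prop:growth} gives $\lambda(J)\leq81^{c-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:bound}, the hyperbolic fibered predecessors of $K$ have bounded genus and bounded dilatation. In the mapping class group of a given compact surface, taken up to free isotopy, the pseudo-Anosov elements whose dilatation lies below a given bound fall into finitely many conjugacy classes \cite{ivanov}. The exteriors of these predecessors are the mapping tori of their monodromies, so they have finitely many homeomorphism types. By the theorem of Gordon and Luecke \cite{gl}, each type determines a knot up to mirroring and orientation.
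\end{proof}

\section{Discussion}\label{sec:discussion}

We close with two comments on the hypotheses of Theorem \ref{thm:main}.

First, Proposition \ref{prop:growth} does not require $J$ to be hyperbolic. For any fibered knot, the supremum over $u$ of the growth rates in that proposition is the largest dilatation of the monodromy on its pseudo-Anosov pieces, or $1$ if there are none; see \cite[\S5]{ar}. This number is therefore at most $81^{c-1}$ for every fibered $J\leq K$. Bounding it was the obstacle identified in \cite[\S3]{bs}, and was overcome in \cite{bhs} using a new Floer-theoretic inequality for satellites. To deduce the finiteness theorem of \cite{bhs} for all fibered predecessors, one must also control the Seifert fibered pieces of the exterior and the gluings between pieces. We do not carry that out here.

Second, Lemma \ref{lem:extend} and its proof remain valid for nonfibered $J$, with $G_J'$ in place of $F$. What fails is the supply of representations. For instance, if $J$ has trivial Alexander polynomial then $G_J'$ is perfect, so every homomorphism from it to the residually nilpotent group $\Gamma$ is trivial. This suggests the following question.

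\begin{question}
Can the count in Proposition \ref{prop:growth} be carried out near a nontrivial representation of $G_J'$, in a way that constrains the nonfibered predecessors of $K$?
\end{question}

\end{document}
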